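\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\opsi}{\overline\psi}
\newcommand{\spin}{\{\uparrow,\downarrow\}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
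\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}\Large\bf
A Short Proof of the Zero-Temperature Limit\\
of the Free Energy Density in Half-Filled\\
Electron Systems with Staggered Flux
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quotation}\small
{\bf Abstract.}
We give a short proof of Kashima's theorem on weakly interacting electrons at half-filling on a hyper-cubic lattice of dimension $d\ge2$ with staggered magnetic flux. The theorem says that the free energy density is analytic in a fixed polydisc of coupling constants and converges there uniformly in the infinite-volume, zero-temperature limit. In a suitable gauge and operator ordering, one reflection symmetry makes the self-energy an odd kernel. A self-energy insertion is then bounded by its first moment, and the renormalization group reduces to an induction on two inequalities. The proof needs only a first moment of the interaction, uses no spin symmetry, and gives a polydisc containing the original one.
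\end{quotation}

\tableofcontents

\section{The electron systems and the main result}

\subsection{Introduction}
Weak-coupling expansions for lattice electrons converge at positive temperature, but for a gapless system the proven radius of convergence usually shrinks to zero with the temperature. In dimension $d\ge2$ there are few exceptions. Feldman, Kn\"orrer and Trubowitz \cite{FKT} reached zero temperature for asymmetric Fermi curves. Giuliani and Mastropietro \cite{GM} did so for the half-filled Hubbard model on the honeycomb lattice, whose Fermi surface consists of two points; see \cite{G} for an exposition and \cite{GJ} for the bilayer. Kashima carried their strategy over to the square lattice with flux $\pi$ in \cite{K1}, and to all dimensions $d\ge2$, staggered fluxes and general interactions in \cite{K2}.

Our purpose is to reprove the main theorem of \cite{K2}. The proof given there, the only one we know of, builds on \cite{K1}. It discretizes time and performs two multi-scale integrations, one ultra-violet and one infrared. It carries six invariances besides translations, and it controls all derivatives of the self-energy by means of Gevrey cut-offs. The estimates are then repeated for the difference between two temperatures. The proofs for the honeycomb lattice in \cite{GM,G} also have two multi-scale integrations, organized by Gallavotti--Nicol\`o trees, and a list of symmetries.

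The proof below is still a multi-scale argument, but it consists of one short induction, Lemma \ref{lem_induction}. It rests on three observations.

First, one symmetry besides translations is enough. There is a gauge in which the free covariance is odd under the reflection of space-time. The particle-hole condition on the interaction says that, in antisymmetric operator ordering, all degrees are divisible by $4$. Hence the model is invariant under $\psi_X\mapsto i\psi_{-X}$, $\opsi_X\mapsto i\opsi_{-X}$, and every self-energy is odd.

Secondly, convolution with an odd kernel acts as a difference operator. The product of a self-energy and a single-scale covariance is therefore bounded, in an $L^1$-norm with a linear weight, by the first moment of the self-energy (Lemma \ref{lem_insertion}). This holds at finite volume and temperature with no error term. The same linear weight controls that first moment, so the estimates close. The dressed covariance is a geometric series in a Banach algebra. We never differentiate it, and we need no localization operator or running coupling constant.

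Thirdly, at fixed scale and order the expansion is a finite sum of graphs with free, integrable lines. Both limits then follow by dominated convergence, without comparing two temperatures.

The remaining ingredients are known. Moving the quadratic part into the covariance at each step, with symmetry keeping the singular point in place, is the strategy of \cite{GM,K1,K2}. Our gauge is a variant of that of staggered fermions \cite{S}. The antisymmetric ordering is used for the on-site interaction in \cite{GM}. Parity cancellations for odd propagators, and the gain from a difference of propagators, are familiar in renormalization theory; see \cite{GeM}. Pedra and Salmhofer \cite{PS} showed that a determinant bound makes the ultra-violet scales unnecessary, and Kashima used their bound for other models in \cite{K3}. We prove it by the H\"older argument of Bru and Pedra \cite{BP}. Lemma \ref{lem_step} is a weighted form of the bound of Salmhofer and Wieczerkowski \cite{SW}, which goes back to \cite{GK,Le}. The lower bound in Lemma \ref{lem_spectrum} and the order-by-order treatment of $L\to\infty$ have counterparts in \cite{K2}. Apart from textbook facts, the only result we use without proof is the algebraic tree formula \eqref{eq_tree}. No lemma of \cite{GM,K1,K2} is used.

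The rest of this section defines the model and states the theorem. Section \ref{sec_formulation} gives the symmetric Grassmann formulation. Section \ref{sec_cov} estimates the free covariances. Section \ref{sec_RG} contains the induction and the proof of the theorem. Appendix \ref{app_limit} treats the limit of a single graph.

\subsection{Hamiltonians}\label{subsec_model}
Let $d\ge2$, $L\in\N$ and $\Gamma:=\{0,\dots,2L-1\}^d$. Let $a_{x\sigma}$, $a^*_{x\sigma}$ be the annihilation and creation operators on the Fermionic Fock space over $\ell^2(\Gamma\times\spin)$, extended $2L$-periodically to $x\in\Z^d$. We write $e_1,\dots,e_d$ for the standard basis of $\Z^d$.

The phase $\theta_L:\Z^d\times\Z^d\to\R/2\pi\Z$ is antisymmetric and $2L$-periodic in each argument. Its fluxes are prescribed by numbers $\theta_{j,k}\in\R$ $(j<k)$ and $\varepsilon_j^L\in\{0,1\}$. Namely, for all $x\in\Z^d$,
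\begin{align}
&\theta_L(x+e_j,x)+\theta_L(x+e_j+e_k,x+e_j)\label{eq_plaquette}\\
&\qquad+\theta_L(x+e_k,x+e_j+e_k)+\theta_L(x,x+e_k)=(-1)^{x_j+x_k}\theta_{j,k},\notag\\
&\sum_{m=0}^{2L-1}\theta_L(x+(m+1)e_j,x+me_j)=\varepsilon_j^L\pi.\label{eq_circle}
\end{align}
Let $t_1,\dots,t_d>0$, with minimum $t_{\min}$ and maximum $t_{\max}$. Put $\theta_{k,j}:=\theta_{j,k}$. We assume that
\[
\kappa:=1-\frac12\max_j\sum_{k\ne j}|1+e^{i\theta_{j,k}}|>0,
\qquad\text{and set}\quad
\Lambda:=\frac{t_{\max}}{\sqrt\kappa\,t_{\min}}\ge1.
\]
The Hamiltonian is $\sH:=\sH_0+\sV$, where
\begin{align*}
\sH_0&:=\sum_{j=1}^d\sum_{\substack{x,y\in\Gamma\\ x-y\equiv\pm e_j\ (\mathrm{mod}\ 2L)}}\sum_{\sigma}
t_je^{i\theta_L(x,y)}a^*_{x\sigma}a_{y\sigma},\\
\sV&:=V_0^L(\bU)+\sum_{m=1}^{N_v}\sum_{\bX,\bY\in(\Gamma\times\spin)^m}
V_m^L(\bU)(\bX,\bY)\,a^*_{X_1}\cdots a^*_{X_m}a_{Y_1}\cdots a_{Y_m}.
\end{align*}
Here $N_v\ge2$, and $\bU\in\CC^{n_v}$ is the vector of coupling constants, with $|\bU|:=\max_j|U_j|$. For $m\ge1$ the kernel $V_m=V_m^L(\bU)$ is a function on $(\Z^d\times\spin)^{2m}$. We assume the following.

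\begin{enumerate}[(i)]
\item\label{h_basic} $V_0^L$ and $V_m^L$ are linear in $\bU$, and $\sV$ is self-adjoint for real $\bU$. The kernel $V_m(\bX,\bY)$ is antisymmetric in $\bX$ and in $\bY$, and $2L$-periodic in every site.
\item\label{h_space} $V_m$ is unchanged if all sites are shifted by the same vector of $2\Z^d$, or if all sites are replaced by their negatives.
\item\label{h_gauge} $V_m(\bX,\bY)=0$ unless the sites of $\bY$ are, modulo $2L$, a permutation of the sites of $\bX$. This is equivalent to invariance under all periodic gauge transformations.
\item\label{h_ph} With $\widetilde\bZ$ denoting $\bZ$ in reverse order,
\[
(-1)^mV_m(\bX,\bY)=\sum_{l=0}^{N_v-m}\binom{m+l}{l}^2l!
\sum_{\bZ\in(\Gamma\times\spin)^l}V_{m+l}((\bX,\bZ),(\widetilde\bZ,\bY)).
\]
\item\label{h_limit} For fixed arguments, $L^{-d}V_0^L(\bU)$ and $V_m^L(\bU)(\bX,\bY)$ converge as $L\to\infty$.
\item\label{h_decay} With $x^q$ denoting the site of $X_q$, the number
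\[
v_m:=\sup\sum_{X_2,\dots,X_{2m}\in\Gamma\times\spin}
\Big(1+\frac L\pi\big|e^{i\frac\pi L(x^1_k-x^q_k)}-1\big|\Big)|V_m^L(\bU)(X_1,\dots,X_{2m})|
\]
is finite. The supremum is over $L$, $|\bU|\le1$, $X_1$, $2\le q\le2m$ and $1\le k\le d$.
\end{enumerate}
We disregard the trivial case in which all $v_m$ vanish.

\begin{example}
The Hubbard interaction $U\sum_x(a^*_{x\uparrow}a_{x\uparrow}-\frac12)(a^*_{x\downarrow}a_{x\downarrow}-\frac12)$ satisfies these conditions. So do the density-density and spin-spin interactions of \cite[Subsection 1.3]{K2}.
\end{example}

\subsection{The main result}
Let $D(R):=\{z\in\CC:|z|<R\}$.

\begin{theorem}\label{thm_main}
There is a constant $c_d>0$, depending only on $d$, such that the following holds with
\[
R:=t_{\max}\,\Lambda^{-d-2}\Big(\sum_{m=1}^{N_v}c_d^mv_m\Big)^{-1}.
\]
\begin{enumerate}[(1)]
\item For all $\beta>0$ and $L\in\N$ with $L\ge t_{\max}\beta$ there is a function $f(\beta,L)$, continuous on $\overline{D(R)}^{n_v}$ and analytic in $D(R)^{n_v}$, such that
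\[
f(\beta,L)(\bU)=-\frac1{\beta(2L)^d}\log\Tr e^{-\beta\sH}
\qquad(\bU\in\overline{D(R)}^{n_v}\cap\R^{n_v}).
\]
\item For every $\beta>0$, $f(\beta,L)$ converges uniformly on $\overline{D(R)}^{n_v}$ to a function $f(\beta)$ as $L\to\infty$.
\item $f(\beta)$ converges uniformly on $\overline{D(R)}^{n_v}$ to a function $f$ as $\beta\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.6]{K2}. The hypotheses there include \eqref{h_basic}--\eqref{h_limit}, two spin symmetries, and a stretched exponential decay measured by numbers $v_m(c)\ge v_m(0)=v_m$. The radius there is
\[
t_{\max}\,\Lambda^{-N_vd}\Big(\sum_{m=1}^{N_v}c^mv_m(c)\Big)^{-1}
\]
for some $c=c(d,N_v)$. With $c=c_d$ this is at most $R$, because $\Lambda\ge1$ and $N_vd\ge d+2$. The corollary in \cite{K2} on the minimum over all flux configurations follows, as it does there, from Lieb's theorem \cite{Li}.
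\end{remark}

\begin{remark}
The proof also shows that $f(\beta,L)\to f$ uniformly along every sequence with $\beta\to\infty$ and $L\ge t_{\max}\beta$.
\end{remark}

From now on $c$ denotes positive constants that depend only on $d$.

\section{Symmetric formulation}\label{sec_formulation}

\subsection{Multi-band Hamiltonian}\label{subsec_gauge}
Put $\tilde t_j:=t_j/(\sqrt\kappa\,t_{\min})\le\Lambda$ and
\[
\vartheta_j(x):=(-1)^{x_j}\sum_{l<j,\ x_l\text{ odd}}\theta_{l,j}.
\]
Let $h$ be the Hermitian nearest-neighbor matrix on $\Z^d$ with
\[
h(x+e_j,x):=i\,\tilde t_je^{i\vartheta_j(x)},\qquad\text{that is,}\qquad
h(x,x\pm e_j)=\mp i\,\tilde t_je^{-i\vartheta_j(x)}.
\]
It acts trivially on the spin, commutes with translations by $2\Z^d$, and satisfies
\begin{equation}\label{eq_h_odd}
h(-x,-y)=-h(x,y).
\end{equation}
Set $s_j:=(-1)^{L+\varepsilon_j^L}$. Let $\lambda:=\sqrt\kappa\,t_{\min}$ if $L\ge2$, and $\lambda:=\frac12\sqrt\kappa\,t_{\min}$ if $L=1$.

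\begin{lemma}\label{lem_gauge}
There is a function $\zeta$ of modulus $1$ on $\Z^d$ such that the operators $b_{x\sigma}:=\zeta(x)a_{x\sigma}$ satisfy $b_{x+2Le_j,\sigma}=s_jb_{x\sigma}$ and
\[
\sH_0=\lambda\sum_{x\in\Gamma}\sum_{y\in\Z^d}\sum_\sigma h(x,y)\,b^*_{x\sigma}b_{y\sigma}.
\]
The formula for $\sV$ remains true with $b$ in place of $a$.
\end{lemma}

\begin{proof}
For $j<k$ the function $\vartheta_j$ does not depend on $x_k$, and $\vartheta_k(x+e_j)-\vartheta_k(x)=(-1)^{x_j+x_k}\theta_{j,k}$. So $h$ has the plaquette fluxes \eqref{eq_plaquette}. Every closed path in $\Z^d$ is a sum of plaquettes. Hence there is $\zeta$ with
\[
\tilde t_je^{i\theta_L(x,y)}=\overline{\zeta(x)}\,h(x,y)\,\zeta(y)\qquad(x-y=\pm e_j).
\]
Multiply this over $2L$ consecutive bonds in direction $j$. The phase factors of $h$ on two consecutive bonds have product $-1$, so \eqref{eq_circle} gives $\zeta(x+2Le_j)=s_j\zeta(x)$. The formula for $\sH_0$ follows. For $L=1$ the sum over $y$ counts each hopping term twice, which is compensated in $\lambda$. The last claim follows from \eqref{h_gauge}.
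\end{proof}

We replace $(\sH,\beta,\bU)$ by $(\sH/\lambda,\lambda\beta,\bU/\lambda)$ and keep the old letters. This leaves $\Tr e^{-\beta\sH}$ unchanged. In the new units the one-particle Hamiltonian is $h$, and the condition on $L$ in the theorem implies
\begin{equation}\label{eq_L_beta}
L\ge\beta.
\end{equation}

Let $\cB:=(\Z/2\Z)^d\times\spin$ be the set of bands. On the functions $e^{ik\cdot x}\xi(x,\sigma)$ with $\xi\in\CC^\cB$, the operator $h$ acts through the matrix
\[
\hat h(k)=\sum_{j=1}^d2\tilde t_j\sin(k_j)\,\gamma_j,\qquad
(\gamma_j\xi)(x,\sigma):=e^{-i\vartheta_j(x)}\xi(x+e_j,\sigma).
\]

\begin{lemma}\label{lem_spectrum}
For nonzero $p=(\omega,k)\in\R\times[-\frac\pi2,\frac\pi2]^d$, the matrix $\hat C(p):=(i\omega+\hat h(k))^{-1}$ has operator norm at most $1/|p|$.
\end{lemma}

\begin{proof}
Each $\gamma_j$ is unitary with $\gamma_j^2=1$, hence Hermitian. For $j\ne l$ the products $\gamma_j\gamma_l$ and $\gamma_l\gamma_j$ differ by a diagonal factor with entries $e^{\pm i\theta_{j,l}}$. Their sum therefore has norm $|1+e^{i\theta_{j,l}}|$. With $u_j:=2\tilde t_j\sin k_j$ we get
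\[
\hat h(k)^2\ge\sum_ju_j^2-\sum_{j<l}|1+e^{i\theta_{j,l}}|\frac{u_j^2+u_l^2}2
\ge\kappa\sum_ju_j^2\ge|k|^2.\qedhere
\]
\end{proof}

\subsection{Grassmann integrals in continuous time}\label{subsec_grassmann}
Set
\[
I:=[0,\beta)\times\Gamma\times\spin,\qquad I_\infty:=\R\times\Z^d\times\spin,\qquad\Omega:=\beta L^d.
\]
We write $dX$ for Lebesgue measure times counting measure, and $[X]\in\cB$ for the band of $X=(\tau,x,\sigma)$. Translations and reflections of $X$ leave its spin unchanged, and $X-Y\in\R^{1+d}$ is the difference of positions. Let $\Pi:=\beta\Z\times2L\Z^d$. Let $s:\Pi\to\{\pm1\}$ be the character with $s(\beta,0)=-1$ and $s(0,2Le_j)=s_j$.

A \emph{polynomial} is a finite sum
\[
F=\sum_{m\ge0}\int_{I^{2m}}F_m(d\bX,d\bY)\,\opsi_{X_1}\cdots\opsi_{X_m}\psi_{Y_1}\cdots\psi_{Y_m}
\]
in anticommuting symbols. Its kernels $F_m$ are complex Borel measures, antisymmetric in $\bX$ and in $\bY$; any other measure stands for its antisymmetrization. We write $\opsi Q\psi$ for the quadratic polynomial with kernel $Q$.

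A \emph{covariance} is a bounded Borel function $G$ on $I^2$. Let $\Delta_G$ act on a monomial by summing over all ways of bringing a pair $\psi_X\opsi_Y$ to the front and replacing it by $G(X,Y)$. Put $\mu_G*F:=e^{\Delta_G}F$, and let $\int F\,d\mu_G$ be its constant term. Clearly $\mu_{G+G'}*F=\mu_G*(\mu_{G'}*F)$. These are finite operations performed under the integral sign, so the identities of finite-dimensional Grassmann calculus apply to them monomial by monomial.

Kernels and covariances may also be formal power series in a variable $z$. We form $e^F$, $\log(1+F)$ and $(1-K)^{-1}$ only when $F,K=O(z)$, so no convergence is needed to define them.

We extend the symbols to $I_\infty$ by $\psi_{X+A}=s(A)\psi_X$ and $\opsi_{X+A}=s(A)\opsi_X$ for $A\in\Pi$. Kernels and covariances are extended by the same rule in each variable. All integrands are then $\Pi$-periodic. A \emph{translation} will always mean a translation by an element of $\R\times2\Z^d$. We call a polynomial \emph{symmetric} if it is invariant under translations and under
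\begin{equation}\label{eq_symmetry}
\psi_X\mapsto i\psi_{-X},\qquad\opsi_X\mapsto i\opsi_{-X}.
\end{equation}
We call a two-point kernel or covariance \emph{odd} if it is translation invariant and changes sign under $(X,Y)\mapsto(-X,-Y)$. Two facts follow at once from the definitions.
\begin{enumerate}[(a)]
\item If $G$ is odd, then $\Delta_G$ commutes with translations and with \eqref{eq_symmetry}. So $\log(\mu_G*e^F)$ is symmetric whenever $F$ is.
\item The homogeneous parts of a symmetric polynomial are symmetric, and the kernel of its quadratic part is odd.
\end{enumerate}

A translation invariant two-point kernel has the form $K(dX,dY)=dX\,K(X,dY)$. We multiply such kernels as operators, identifying a function $G$ with $G(X,Y)\,dX\,dY$. A product of an odd number of odd kernels is odd. Let
\[
I^*:=\big\{p\in\R\times[-\tfrac\pi2,\tfrac\pi2)^d:\ e^{ip\cdot A}=s(A)\text{ for all }A\in\Pi\big\}.
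\]
The functions $\Omega^{-1/2}e^{ip\cdot X}1_{[X]=\rho}$, with $p\in I^*$ and $\rho\in\cB$, form an orthonormal basis of $L^2(I)$. In this basis $K$ is block diagonal, with blocks
\begin{equation}\label{eq_symbol}
\hat K(p)_{\rho\rho'}=\frac1\Omega\int_{[X]=\rho,\ [Y]=\rho'}e^{-ip\cdot(X-Y)}K(dX,dY).
\end{equation}
We call $\hat K$ the Fourier transform of $K$. If it has finite support, we always take
\begin{equation}\label{eq_fourier}
K(X,Y)=\frac1\Omega\sum_{p\in I^*}e^{ip\cdot(X-Y)}\hat K(p)_{[X][Y]}.
\end{equation}
In that case $\Tr K=\sum_p\tr\hat K(p)$ and $\det(1-K)=\prod_p\det(1-\hat K(p))$.

The free covariance $C(X,Y)$ is the kernel of $e^{-\tau h}(1+e^{-\beta h})^{-1}$ when the time component $\tau$ of $X-Y$ lies in $(0,\beta)$. It is antiperiodic in $\tau$, and at $\tau=0$ we define it as the \emph{mean} of its one-sided limits. Its Fourier transform is the matrix $\hat C$ of Lemma \ref{lem_spectrum}. It is odd, by \eqref{eq_h_odd} and the identity
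\[
e^{(\beta-\tau)h}(1+e^{\beta h})^{-1}=e^{-\tau h}(1+e^{-\beta h})^{-1}.
\]
Define the covariance $\cI$ by $\cI(X,Y):=1_{X=Y}$ on $I^2$. Then $C-\frac12\cI$ is the free time-ordered two-point function of $b,b^*$, with $b^*$ placed to the left at equal times. Finally, set
\begin{align*}
\cV&:=\sum_{m=1}^{N_v}\int_0^\beta d\tau\sum_{\bX,\bY\in(\Gamma\times\spin)^m}
V_m(\bX,\bY)\,\opsi_{\tau,X_1}\cdots\opsi_{\tau,X_m}\psi_{\tau,Y_1}\cdots\psi_{\tau,Y_m},\\
P&:=\mu_{-\cI/2}*\cV,\qquad
\Xi(z):=\frac{\Tr e^{-\beta(\sH_0+z(\sV-V_0^L))}}{\Tr e^{-\beta\sH_0}}.
\end{align*}

\begin{lemma}\label{lem_formulation}
The Taylor series of the entire function $\Xi$ is $\int e^{-zP}d\mu_C$, and $P$ is symmetric.
\end{lemma}

\begin{proof}
By the Dyson expansion and Wick's theorem, the $n$-th Taylor coefficient of $\Xi$ is $\frac{(-1)^n}{n!}\int\cV^n\,d\mu_{C-\cI/2}$. A contraction by $\cI$ between two different factors of $\cV^n$ forces their times to coincide, which happens on a null set. Hence $\mu_{-\cI/2}*\cV^n=P^n$, and the first claim follows.

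In the definition of $\cV$ we may replace $\Gamma$ by any set of representatives of $\Z^d/2L\Z^d$, because the resulting signs cancel in pairs by \eqref{h_gauge}. By \eqref{h_space}, $\cV$ is therefore invariant under translations and under $\psi_X\mapsto\psi_{-X}$, $\opsi_X\mapsto\opsi_{-X}$. So is $P$, since $\cI$ is translation invariant and even.

It remains to show that $\iota P=P$, where $\iota$ multiplies every $\psi$ and $\opsi$ by $i$. Condition \eqref{h_ph} says that $\iota\cV=\mu_{-\cI}*\cV$ up to a constant. Since $\iota\Delta_G=-\Delta_G\iota$, we have, up to a constant,
\[
\iota P=\mu_{\cI/2}*\iota\cV=\mu_{\cI/2}*\mu_{-\cI}*\cV=P.
\]
The constant terms agree as well, because $\iota$ does not change them.
\end{proof}

\section{The single-scale covariances}\label{sec_cov}

\subsection{Cut-offs and norms}\label{subsec_norms}
Fix $M:=2^{10}$ and a smooth even function $\chi:\R^{1+d}\to[0,1]$ which equals $1$ for $|p|\le\frac12$ and $0$ for $|p|\ge1$. Put $\chi_0:=1$, $\chi_l(p):=\chi(M^lp)$ for $l\ge1$, and
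\[
\hat g_l:=(\chi_l-\chi_{l+1})\hat C\qquad(l\ge0).
\]
For $l\ge1$ define $g_l$ by \eqref{eq_fourier}. Its Fourier transform is supported in $\frac12M^{-l-1}\le|p|\le M^{-l}$. Since $|\omega|\ge\pi/\beta$ on $I^*$, only finitely many $g_l$ are nonzero. Put $g_0:=C-\sum_{l\ge1}g_l$. All $g_l$ are odd, and $\hat g_l$, $\hat g_j$ have disjoint supports if $|l-j|\ge2$.

For every $r>0$,
\begin{equation}\label{eq_count}
\#\{p\in I^*:|p|\le r\}\le c\,\Omega\,r^{d+1}.
\end{equation}
Indeed, the set is empty unless $r\ge\pi/\beta$. In that case the spacings $2\pi/\beta$ and $\pi/L$ of $I^*$ are at most $2r$, by \eqref{eq_L_beta}.

For a matrix, $|\cdot|$ denotes the sum of the moduli of the entries. For a measure it denotes the variation measure. For a power series we put $|\sum_nu_nz^n|:=\sum_n|u_n|$. In each case $|\cdot|$ is subadditive and submultiplicative. Using the Euclidean distance on the torus $\R^{1+d}/\Pi$, let $w_j:=1+M^{-j}\diam$, a function of finite sets of points. Define
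\begin{gather*}
\|F_m\|_j:=\frac1\Omega\int w_j\,d|F_m|,\qquad
\|F\|_{j,r}:=\sum_{m\ge0}r^{2m}\|F_m\|_j,\\
\fm(K):=\frac1\Omega\int\dist(X,Y)\,|K|(dX,dY),
\end{gather*}
where $\|F_0\|_j:=|F_0|/\Omega$. The norms decrease with $j$, and antisymmetrization does not increase them.

A translation invariant positive measure on $I$ is a multiple of $dX$ on each band, and each band has volume $\Omega$. Consequently, for a translation invariant kernel,
\begin{equation}\label{eq_marginal}
\text{each one-point marginal of }w_j|F_m|\text{ is at most }\|F_m\|_j\,dX.
\end{equation}
Likewise, for a translation invariant covariance, the integral of $w_j|G|$ over either variable is at most $\|G\|_j$. Together with $w_j(X,Y)\le w_j(X,Z)w_j(Z,Y)$ and \eqref{eq_symbol}, this gives
\begin{equation}\label{eq_algebra}
\|KK'\|_j\le\|K\|_j\|K'\|_j,\qquad|\hat K(p)|\le\|K\|_j,\qquad\fm(K)\le M^j\|K\|_j.
\end{equation}

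\subsection{Determinant bounds}
We say that $G$ has \emph{determinant bound} $\delta$ if
\[
\big|\det\big(\langle u_a,u'_b\rangle\,G(X_a,Y_b)\big)_{a,b=1}^n\big|\le\delta^{2n}
\]
for all $n$, all $X_a,Y_b\in I$, and all unit vectors $u_a,u_b'$ in any $\R^r$. By Gram's inequality in $\ell^2(I)\otimes\R^r$, the covariances $\pm\frac12\cI$ have determinant bound $1$.

\begin{lemma}\label{lem_det}
There is $\delta_0\ge1$, depending only on $d$, with the following properties.
\begin{enumerate}[(1)]
\item If $l\ge1$ and $G$ is of the form \eqref{eq_fourier} with $|\hat G|\le2|\hat g_l|$, then $G$ has determinant bound $\delta_l:=\delta_0M^{-dl/2}$.
\item $g_0$ has determinant bound $\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq_fourier}, $G(X,Y)=\sum_q\lambda_q\phi_q(X)\phi'_q(Y)$ is a finite sum over $q=(p,\rho,\rho')$. Here $\phi_q,\phi_q'$ are complex functions of modulus at most $1$, and the $\lambda_q$ are power series. By \eqref{eq_count} and Lemma \ref{lem_spectrum}, $\sum_q|\lambda_q|\le cM^{-dl}\le\delta_l^2$ if $\delta_0$ is large enough.

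The matrix in question is $B\,\mathrm{diag}(\lambda_q/|\lambda_q|)\,B'^{\,T}$, where the rows of $B$ and $B'$ are $(|\lambda_q|^{1/2}\phi_q(X_a)u_a)_q$ and $(|\lambda_q|^{1/2}\phi'_q(Y_b)u'_b)_q$. These rows have length at most $\delta_l$. Let $\mathcal S$ run over the sets of $n$ columns. By the Cauchy--Binet formula and the inequalities of Cauchy--Schwarz and Hadamard, the determinant is bounded by
\[
\sum_{\mathcal S}|\det B_{\mathcal S}||\det B'_{\mathcal S}|\le(\det BB^*)^{1/2}(\det B'B'^*)^{1/2}\le\delta_l^{2n}.
\]

(2) Determinant bounds add when covariances are added. This follows from the expansion of the determinant of a sum into complementary minors, because $\sum_k\binom nk^2\delta^{2k}\delta'^{\,2n-2k}\le(\delta+\delta')^{2n}$. By the proof of (1), $-\sum_{l\ge1}g_l$ has determinant bound $c$. So it suffices to show that $C-\frac12\cI$ has determinant bound $1$.

Let $\varrho$ be the Gibbs density matrix of the second quantization of $h\otimes1$ on the Fock space over $\ell^2(\Gamma\times\spin)\otimes\CC^r$. Attach to $X_a$ the annihilation operator of its site and spin tensored with $u_a$, and to $Y_b$ the analogous creation operator. Call these operators $O_1,\dots,O_{2n}$ in order of decreasing time, with creation operators first at equal times. By Wick's theorem the determinant equals
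\[
\pm\Tr(\varrho^{r_1}O_1\varrho^{r_2}O_2\cdots\varrho^{r_{2n}}O_{2n}),
\]
where the $\beta r_q\ge0$ are the cyclic gaps between the times, so that $\sum_qr_q=1$. Each $O_q$ has operator norm $1$, and $\varrho^{r_q}$ has Schatten $1/r_q$-norm $1$. By H\"older's inequality the trace has modulus at most $1$.
\end{proof}

\subsection{Decay bounds}
For $W=(\tau,x)\in\R^{1+d}$ let
\[
\varphi_l(W):=\frac1{2\pi^{d+1}}\int_{[-\frac\pi2,\frac\pi2]^d}dk\int_\R d\omega\;e^{ip\cdot W}\hat g_l(p).
\]
For $l=0$ the inner integral is a symmetric improper one. Put $g_l^\infty(X,Y):=\varphi_l(X-Y)_{[X][Y]}$. These functions do not depend on $\beta$ or $L$.

\begin{lemma}\label{lem_decay}
Let $\Phi_l(W):=M^{-dl}\big(1+M^{-l}(|\tau|+|x|/\Lambda)\big)^{-2d-4}$. For $X,Y\in I_\infty$ and $W\in\R^{1+d}$,
\begin{align}
&|g_l^\infty(X,Y)|\le c\,\Phi_l(X-Y)&&(l\ge0),\label{eq_decay}\\
&|\varphi_l(W)|+M^l|\nabla\varphi_l(W)|\le c\,\Phi_l(W)&&(l\ge1),\label{eq_gradient}\\
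&g_l(X,Y)=\sum_{A\in\Pi}s(A)\,g_l^\infty(X,Y+A)&&(l\ge0).\label{eq_poisson}
\end{align}
\end{lemma}

\begin{proof}
Let $\partial$ be $\partial/\partial\omega$ or one of the $\Lambda^{-1}\partial/\partial k_q$. For $n\ge1$, the matrix $\partial^n(i\omega+\hat h)$ has operator norm at most $2$. So Lemma \ref{lem_spectrum} gives $|\partial^n\hat C(p)|\le c(|p|^{-2}+|p|^{-n-1})$ for $1\le n\le2d+4$. It follows that
\[
\int|\partial^n\hat g_l|\,dp\le cM^{(n-d)l}\qquad\big(n\in\{0,2d+4\},\ (n,l)\ne(0,0)\big).
\]
For $l\ge1$, multiplying $\hat g_l$ by a component of $p$ improves this bound by a factor $M^{-l}$. Integration by parts now gives \eqref{eq_gradient}, and hence \eqref{eq_decay} for $l\ge1$.

For $l=0$ we can also integrate by parts. Indeed, $\hat h(k+\pi e_q)$ is $\hat h(k)$ conjugated by the diagonal matrix $(-1)^{x_q}$. Thus $e^{ip\cdot(X-Y)}\partial^n\hat C(p)_{[X][Y]}$ is $\pi$-periodic in $k_q$, and the boundary terms cancel. In place of the case $n=0$ we use, for real $\epsilon\ne0$,
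\[
\frac1{2\pi}\int\frac{e^{i\omega\tau}}{i\omega+\epsilon}\,d\omega
=\operatorname{sgn}(\epsilon)\,e^{-\epsilon\tau}\big(1_{\epsilon\tau>0}+\tfrac121_{\tau=0}\big).
\]
Since $\int\chi_1|\hat C|\,dp\le c$, this shows $|\varphi_0|\le c$ and completes the proof of \eqref{eq_decay}.

By Fourier inversion the two sides of \eqref{eq_poisson} have the same Fourier transform, so they agree almost everywhere. The series converges locally uniformly, and each side, as a function of time, is everywhere the mean of its one-sided limits. Hence they agree everywhere.
\end{proof}

The second estimate of the next lemma is the only one in which the symmetry \eqref{eq_symmetry} is needed.

\begin{lemma}\label{lem_insertion}
There is a number $\alpha=c\Lambda^{d+1}\ge1$ such that $\|g_l\|_l\le\alpha M^l$ for all $l\ge0$, and
\[
\|Sg_l\|_{l-1}\le\alpha\,\fm(S)\qquad\text{for all $l\ge1$ and all odd kernels $S$.}
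\]
\end{lemma}

\begin{proof}
For any $X,X'\in\R^{1+d}$, the triangle inequality and scaling give
\begin{equation}\label{eq_integral}
\int_{I_\infty}(1+M^{1-l}|X-Y|)\,\Phi_l(X'-Y)\,dY\le c\Lambda^{d+1}(M^l+|X-X'|).
\end{equation}
With $X'=X$, this proves the first claim, by \eqref{eq_decay} and \eqref{eq_poisson}.

Fix $X\in I$. The map $Z\mapsto Z':=2X-Z$ is the reflection followed by a translation. It fixes $X$ and preserves bands. As $S$ is odd, the measure $S(X,\cdot)$ changes sign under this map. Therefore
\[
(Sg_l)(X,Y)=\frac12\int S(X,dZ)\,\big(g_l(Z,Y)-g_l(Z',Y)\big).
\]
The integrand is periodic in $Z$, so we may assume that $r:=|X-Z|$ equals $\dist(X,Z)$. Since $[Z']=[Z]$, formula \eqref{eq_poisson} gives
\begin{align*}
&\int_Iw_{l-1}(X,Y)\,|g_l(Z,Y)-g_l(Z',Y)|\,dY\\
&\qquad\le\int_{I_\infty}(1+M^{1-l}|X-Y|)\,|\varphi_l(Z-Y)-\varphi_l(Z'-Y)|\,dY.
\end{align*}
By \eqref{eq_gradient} and \eqref{eq_integral}, the right side is at most $c\Lambda^{d+1}r$. To see this for $r\ge M^l$, estimate the two terms separately. For $r<M^l$, write their difference as the integral of $\nabla\varphi_l$ along the segment from $Z'$ to $Z$, which has length $2r$ and midpoint $X$. Integrating the bound against $\Omega^{-1}|S|(dX,dZ)$ proves the second claim.
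\end{proof}

\section{The multi-scale integration}\label{sec_RG}

\subsection{General lemmas}
We use the Brydges--Battle--Federbush tree formula in the form \cite[Theorem 3]{SW}. It states that the term of order $n$ in $F$ of $\log(\mu_G*e^F)$ is
\begin{equation}\label{eq_tree}
\frac1{n!}\sum_T\int\pi_T(d\nu)\,e^{\sum_{a,b}\nu_{ab}\Delta_{ab}}
\prod_{\{a,b\}\in T}(\Delta_{ab}+\Delta_{ba})\prod_{a=1}^nF(\psi^a)\Big|_{\psi^1=\dots=\psi^n=\psi}.
\end{equation}
Here $T$ runs over the trees on $\{1,\dots,n\}$, the $\psi^a$ are copies of the fields, and $\Delta_{ab}$ contracts one $\psi^a$ with one $\opsi^b$ by means of $G$. Each $\pi_T$ is a probability measure, depending only on $T$, on the real positive semidefinite $n\times n$ matrices with unit diagonal.

\begin{lemma}\label{lem_step}
Let $F$ and $G$ be translation invariant, and let $G$ have determinant bound $\delta$.
\begin{enumerate}[(1)]
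\item $\|\mu_G*F\|_{j,r}\le\|F\|_{j,r+\delta}$ for all $r>0$.
\item If $F=O(z)$ and $\delta^{-2}\|G\|_j\|F\|_{j,4\delta}\le1$, then
\[
\|\log(\mu_G*e^F)\|_{j,\delta}\le2\|F\|_{j,4\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applied to a monomial, $e^{\Delta_G}$ gives a sum over the subsets of fields that are contracted, each with a determinant as coefficient. A contracted field costs $\delta$, and a surviving field has weight $r$. Removing points does not increase $w_j$. So a monomial of degree $2m$ contributes a factor at most $(r+\delta)^{2m}$.

(2) Let $n\ge2$. In \eqref{eq_tree} fix a tree $T$ with vertex degrees $q_a$, and take at vertex $a$ the part of $F$ of degree $k_a=2m_a$. The fields used by the lines of $T$ can be chosen in at most $\prod_ak_a!/(k_a-q_a)!$ ways. Since $\nu$ is the Gram matrix of unit vectors, the argument of (1) applies to the other fields and gives the factor $\prod_a(2\delta)^{k_a-q_a}$.

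The diameter of the set of all points is at most the sum of the diameters of the vertices and the lengths of the lines of $T$. So its weight $w_j$ is at most the product of their weights. Integrating from the leaves to a root by \eqref{eq_marginal}, and dividing by $\Omega$, gives the factor $\|G\|_j^{n-1}\prod_a\|F_{m_a}\|_j$.

By Cayley's formula there are $(n-2)!/\prod_a(q_a-1)!$ trees with the given degrees, and $\sum_aq_a=2(n-1)$. Moreover,
\[
\sum_{q=1}^k\frac{k!}{(k-q)!\,(q-1)!}\,\delta^q(2\delta)^{k-q}=k3^{k-1}\delta^k\le(4\delta)^k.
\]
Hence the norm $\|\cdot\|_{j,\delta}$ of \eqref{eq_tree} is at most
\[
\frac1{n(n-1)}\big(\delta^{-2}\|G\|_j\big)^{n-1}\|F\|_{j,4\delta}^n\le\frac{\|F\|_{j,4\delta}}{n(n-1)}.
\]
Sum over $n\ge2$, and use (1) for $n=1$.
\end{proof}

\begin{lemma}\label{lem_absorb}
Let $G$ be of the form \eqref{eq_fourier}, and let $Q=O(z)$ be translation invariant. Then, for every $F$,
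\[
\int e^{\opsi Q\psi}F\,d\mu_G=\det(1-QG)\int F\,d\mu_{G(1-QG)^{-1}}.
\]
\end{lemma}

\begin{proof}
Substitute $\psi_X=\Omega^{-1/2}\sum_pe^{ip\cdot X}\xi_{p,[X]}$ and $\opsi_X=\Omega^{-1/2}\sum_pe^{-ip\cdot X}\bar\xi_{p,[X]}$, where $p$ runs over the finite support of $\hat G$. Both sides become Gaussian integrals in finitely many Grassmann variables, with matrices $\hat G$ and $\hat Q$. For invertible $\hat G$ the identity is immediate from $d\mu_{\hat G}=\det\hat G\,e^{-\bar\xi\hat G^{-1}\xi}\,d\bar\xi\,d\xi$. Each order in $\hat Q$ is polynomial in $\hat G$, so it holds for all $\hat G$.
\end{proof}

\subsection{Completion of the integration}\label{subsec_completion}
Start from $J_0:=-zP$ and $S_0:=0$. Given $J_j$ and $S_0,\dots,S_j$, define
\begin{gather}
K_j:=\sum_{l\ge1}S_{\min\{l,j\}}\,g_l,\qquad G_j:=g_j(1-K_j)^{-1},\notag\\
\log(\mu_{G_j}*e^{J_j})=:\Omega E_j+\opsi Q_j\psi+J_{j+1},\qquad S_{j+1}:=S_j+Q_j.\label{eq_recursion}
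\end{gather}
Here $\Omega E_j$ is the constant term, and $J_{j+1}$ collects the terms of degree at least $4$. We have $G_0=g_0$. For $j\ge1$, only three terms of $\hat K_j$ can be nonzero on the support of $\hat g_j$. Thus
\begin{equation}\label{eq_chain}
G_j=\sum_{n\ge0}g_j\,(S_{j-1}g_{j-1}+S_jg_j+S_jg_{j+1})^n.
\end{equation}
Each product here has an odd number of factors. By Lemma \ref{lem_formulation} and the facts (a), (b) of Subsection \ref{subsec_grassmann}, it follows inductively that $J_j$ is symmetric and that $S_j$ and $G_j$ are odd. Finally put $E_0':=0$ and, for $j\ge1$,
\begin{equation}\label{eq_ring}
E_j':=-\frac1\Omega\sum_{n\ge1}\frac1n\Tr\big(S_jg_j\,(S_{j-1}g_{j-1}+S_jg_j+S_{j+1}g_{j+1})^{n-1}\big).
\end{equation}

\begin{lemma}\label{lem_identity}
As formal power series, $\Omega^{-1}\log\Xi=\sum_{j\ge0}(E_j+E_j')$. Only finitely many terms are nonzero.
\end{lemma}

\begin{proof}
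Write $g_{\ge j}:=\sum_{l\ge j}g_l$ and
\[
\Xi_j:=\det(1-K_j)\int e^{J_j}\,d\mu_{g_{\ge j}(1-K_j)^{-1}}.
\]
Then $\Xi_0=\Xi$ by Lemma \ref{lem_formulation}. The covariance in $\Xi_j$ is $G_j+G$, where $G:=g_{\ge j+1}(1-K_j)^{-1}$. So \eqref{eq_recursion} gives
\[
\Xi_j=e^{\Omega E_j}\det(1-K_j)\int e^{\opsi Q_j\psi}e^{J_{j+1}}\,d\mu_G.
\]
Since $K_{j+1}=K_j+Q_jg_{\ge j+1}$, we have $1-Q_jG=(1-K_{j+1})(1-K_j)^{-1}$. Lemma \ref{lem_absorb} now yields $\Xi_j=e^{\Omega E_j}\Xi_{j+1}$.

For large $j$ we have $g_l=0$ for all $l\ge j$. Then $E_j=E'_j=0$ and $\Xi_j=\det(1-K)$, where $K:=\sum_{l\ge1}S_lg_l$. In $\log\det(1-K)=-\sum_n\frac1n\Tr K^n$, expand the first factor $K$ and use the supports of the $\hat g_l$. The result is $\Omega\sum_jE_j'$.
\end{proof}

\begin{lemma}\label{lem_induction}
Let $\eta:=1/(24\alpha)$ and assume that $\|P\|_{0,4\delta_0}\le\eta$. Then, for all $j\ge0$,
\begin{equation}\label{eq_induction}
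\|J_j\|_{j,4\delta_j}\le\eta_j:=\eta\,2^{-j}M^{-(d+1)j},\qquad\fm(S_j)\le4\eta(1-2^{-j}).
\end{equation}
Moreover $|E_j|+|E_j'|\le c\,2^{-j}$.
\end{lemma}

\begin{proof}
For $j=0$, \eqref{eq_induction} holds by assumption. Suppose that it holds up to $j$.

If $j\ge1$, Lemma \ref{lem_insertion} shows that each of the three terms in the bracket in \eqref{eq_chain} has norm $\|\cdot\|_j$ at most $4\alpha\eta=\frac16$. By \eqref{eq_algebra},
\[
\|G_j\|_j\le2\|g_j\|_j\le2\alpha M^j,\qquad|\hat G_j|\le2|\hat g_j|.
\]
By Lemma \ref{lem_det}, $G_j$ has determinant bound $\delta_j$. These conclusions hold for $G_0=g_0$ too. Since $\delta_j^{-2}\cdot2\alpha M^j\cdot\eta_j\le2\alpha\eta\le1$, Lemma \ref{lem_step} gives
\[
|E_j|+\delta_j^2\|Q_j\|_j+\|J_{j+1}\|_{j,\delta_j}\le2\eta_j.
\]
For the quadratic part this implies
\[
\fm(Q_j)\le M^j\delta_j^{-2}\cdot2\eta_j\le2\eta\,2^{-j}.
\]
All terms of $J_{j+1}$ have degree at least $4$, and $4\delta_{j+1}/\delta_j=4M^{-d/2}\le1$. Hence
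\[
\|J_{j+1}\|_{j+1,4\delta_{j+1}}\le(4M^{-d/2})^4\cdot2\eta_j=2^{10}M^{1-d}\,\eta_{j+1}\le\eta_{j+1},
\]
where the last step uses $d\ge2$. This proves \eqref{eq_induction} for $j+1$.

We have also shown $|E_j|\le2\eta_j$. Lemma \ref{lem_insertion} and \eqref{eq_algebra} now give $|\hat S_l\hat g_l|\le\frac16$ for all $l$. So each $p$ in the support of $\hat g_j$ contributes at most $1/\Omega$ to $|E_j'|$, and $|E_j'|\le cM^{-(d+1)j}$ by \eqref{eq_count}.
\end{proof}

Write $\Omega^{-1}\log\Xi(z)=\sum_{n\ge1}f_n(\beta,L)(\bU)\,z^n$. By \eqref{h_basic}, $f_n(\beta,L)$ is a homogeneous polynomial of degree $n$ in $\bU$. Call a sequence of pairs $(\beta,L)$ \emph{admissible} if $L\ge\max\{\beta,2\}$, $L\to\infty$, and $\beta$ is either constant or tends to $\infty$.

\begin{lemma}\label{lem_coefficients}
There is $c_d>0$, depending only on $d$, such that
\begin{equation}\label{eq_small}
|\bU|\le4\Lambda^{-d-1}\Big(\sum_{m=1}^{N_v}c_d^mv_m\Big)^{-1}
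\end{equation}
implies $\sum_n|f_n(\beta,L)(\bU)|\le c$ whenever $L\ge\beta$. Each $f_n(\beta,L)$ converges along every admissible sequence, uniformly on the polydisc \eqref{eq_small}.
\end{lemma}

\begin{proof}
The distance of an integer $x$ from $2L\Z$ is at most $\frac L2|e^{i\pi x/L}-1|$. Summing \eqref{h_decay} over $q$ and $k$ therefore gives $\|\cV_m\|_0\le c\,m\,v_m|\bU|$. By Lemma \ref{lem_step}(1),
\[
\|P\|_{0,4\delta_0}\le\|\cV\|_{0,5\delta_0}\le c\,|\bU|\sum_mm(5\delta_0)^{2m}v_m.
\]
If $c_d$ is large enough, \eqref{eq_small} makes this at most $\eta$. Lemmas \ref{lem_identity} and \ref{lem_induction} then prove the first claim.

For the second claim we use the graphs described in Appendix \ref{app_limit}. Every Taylor coefficient of $E_j$, $Q_j$ and $J_{j+1}$ is a finite linear combination of connected graphs (divided by $\Omega$ in the case of $E_j$), and the combination does not depend on $\beta$ or $L$. This follows by induction on $j$, because $\log(\mu_G*e^F)$ contains only connected contractions, and by \eqref{eq_chain} a line $G_j$ is a sum of chains of kernels $S_i$ and lines $g_l$ with $i\le j$, $l\le j+1$. By \eqref{eq_ring}, $E_j'$ has the same form as $E_j$.

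By Lemma \ref{lem_graph}, each Taylor coefficient of $E_j+E_j'$ converges along an admissible sequence. It is bounded by $c\,2^{-j}$, so $f_n(\beta,L)(\bU)$ converges by dominated convergence in $j$. For polynomials of fixed degree, pointwise convergence on a polydisc is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We stay in the units of Subsection \ref{subsec_gauge}; returning to the original ones multiplies the free energy density by $\lambda$. The polydisc of the theorem becomes $|\bU|\le R/\lambda$. Since $t_{\max}/\lambda\le2\Lambda$, its radius is at most half the radius in \eqref{eq_small}. By homogeneity, $|f_n(\beta,L)|\le c\,2^{-n}$ on it. Define
\begin{equation}\label{eq_f}
\begin{split}
f(\beta,L)(\bU):={}&-\frac1{\beta(2L)^d}\sum_k\tr\log\big(1+e^{-\beta\hat h(k)}\big)\\
&+\frac{V_0^L(\bU)}{(2L)^d}-2^{-d}\sum_{n\ge1}f_n(\beta,L)(\bU),
\end{split}
\end{equation}
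where $k$ runs over the $L^d$ spatial momenta of $I^*$. This function is continuous on the closed polydisc and analytic inside. Its first term is the free energy density of $\sH_0$. The identity $\Xi(z)=\exp(\Omega\sum_nf_nz^n)$ holds near $z=0$, hence for $|z|<2$. For real $\bU$ the function $\Xi$ is positive on the real axis, so the $f_n$ are real. Taking $z=1$ proves (1).

Along an admissible sequence the three terms of \eqref{eq_f} converge uniformly. The first is a Riemann sum of a continuous function; when $\beta\to\infty$ we also use
\[
\big|\beta^{-1}\log(1+e^{-\beta\epsilon})-\max\{-\epsilon,0\}\big|\le\beta^{-1}\log2.
\]
The second converges by \eqref{h_limit} and linearity. The third converges by Lemma \ref{lem_coefficients} and the bound $c\,2^{-n}$. For constant $\beta$ this proves (2).

Two admissible sequences with $\beta\to\infty$ can be interlaced, so they all give the same limit $f$. Given any sequence $\beta_i\to\infty$, use (2) to choose $L_i$ so large that $(\beta_i,L_i)$ is admissible and $\sup|f(\beta_i,L_i)-f(\beta_i)|\le1/i$. Then $f(\beta_i)\to f$ uniformly, which is (3).
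\end{proof}

\appendix
\section{The limit of a connected graph}\label{app_limit}

A \emph{graph} has finitely many vertices, each a copy of a homogeneous part of $\cV$. Some of their fields are joined in pairs $\psi_X\opsi_Y$ by lines. A line carries a factor $g_l(X,Y)$ with a specified $l$. A line with both ends at the same vertex may instead carry $\cI(X,Y)$. The value of the graph is obtained by replacing the pairs by these factors and integrating against the kernels of the vertices.

\begin{lemma}\label{lem_graph}
Fix $\bU$ and a connected graph in which all fields are paired. Its value divided by $\Omega$ converges along every admissible sequence.
\end{lemma}

\begin{proof}
Here constants $c'$ may depend on the graph, the model and the sequence. Let $\mathcal D:=[-\beta/2,\beta/2)\times[-L,L)^d$. For $W\in\mathcal D$ and $A\in\Pi$ we have $|W-A|\ge\max\{|W|,|A|/2\}$. So for $X-Y\in\mathcal D$ the terms of \eqref{eq_poisson} are bounded by
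\[
c'(1+|X-Y|)^{-d-2}(1+|A|)^{-d-2}.
\]
As $\beta$ is bounded below, $g_l$ is uniformly bounded and converges pointwise on $I_\infty^2$. Also $1_{X-Y\in\mathcal D}\,g_l(X,Y)$ converges in $L^1$ as a function of $X-Y$, and likewise with $Y-X\in\mathcal D$. The covariance $\cI$ is bounded and converges pointwise too.

Next fix one field of a vertex, and let the sites of its other fields run over the cube $[-L,L)^d$ centered at that field. This cube is a set of representatives of $\Z^d/2L\Z^d$. As in the proof of Lemma \ref{lem_formulation}, the kernel on it is $V_m^L(\bU)$, with no extra sign. It converges pointwise by \eqref{h_limit}. By \eqref{h_decay}, the configurations of diameter greater than $r$ have total mass at most $c'/r$. Hence the kernel, extended by zero, converges in $\ell^1$.

Now choose a rooted spanning tree of the graph, and fix the band of every field; there are finitely many choices of bands. By translation invariance, division by $\Omega$ amounts to fixing the position of one field of the root. At every other vertex, distinguish the field on the tree line leading towards the root. Take as integration variables the displacements along the tree lines and, within each vertex, the displacements from its fixed or distinguished field. By periodicity each of them may be taken in $\mathcal D$.

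The vertex kernels and tree lines are then functions of separate variables, and each converges in $L^1$. The product of the remaining lines is uniformly bounded and converges pointwise. Therefore the integral converges.
\end{proof}

\section*{List of notations}
\begin{center}\small
\begin{tabular}{l|l|l}
Notation & Description & Reference\\\hline
$\kappa$, $\Lambda$, $v_m$ & parameters of the model & Subsection \ref{subsec_model}\\
$h$, $\lambda$, $\cB$ & hopping matrix, energy unit, set of bands & Subsection \ref{subsec_gauge}\\
$I$, $I^*$, $\Pi$, $\Omega$ & space-time, momenta, periods, $\beta L^d$ & Subsection \ref{subsec_grassmann}\\
$C$, $P$, $\Xi$ & covariance, interaction, partition function & Subsection \ref{subsec_grassmann}\\
$M$, $g_l$ & $2^{10}$, free single-scale covariance & Subsection \ref{subsec_norms}\\
$\|\cdot\|_j$, $\|\cdot\|_{j,r}$, $\fm$ & weighted norms, first moment & Subsection \ref{subsec_norms}\\
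$\delta_l$, $\alpha$ & determinant and decay constants & Lemmas \ref{lem_det}, \ref{lem_insertion}\\
$J_j$, $S_j$, $G_j$ & interaction, self-energy, covariance at step $j$ & Subsection \ref{subsec_completion}
\end{tabular}
\end{center}

\begin{thebibliography}{GeM}

\bibitem[BP]{BP} J.-B. Bru and W. de Siqueira Pedra, Universal bounds for large determinants from non-commutative H\"older inequalities in fermionic constructive quantum field theory, arXiv:1705.11149.

\bibitem[FKT]{FKT} J. Feldman, H. Kn\"orrer and E. Trubowitz, A two dimensional Fermi liquid. Part 1: Overview, Commun. Math. Phys. {\bf 247} (2004), 1--47.

\bibitem[GK]{GK} K. Gaw\c{e}dzki and A. Kupiainen, Gross--Neveu model through convergent perturbation expansions, Commun. Math. Phys. {\bf 102} (1985), 1--30.

\bibitem[GeM]{GeM} G. Gentile and V. Mastropietro, Renormalization group for one-dimensional fermions. A review on mathematical results, Phys. Rep. {\bf 352} (2001), 273--437.

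\bibitem[G]{G} A. Giuliani, The ground state construction of the two-dimensional Hubbard model on the honeycomb lattice, arXiv:1102.3881.

\bibitem[GJ]{GJ} A. Giuliani and I. Jauslin, The ground state construction of bilayer graphene, arXiv:1507.06024.

\bibitem[GM]{GM} A. Giuliani and V. Mastropietro, The two-dimensional Hubbard model on the honeycomb lattice, Commun. Math. Phys. {\bf 293} (2010), 301--346.

\bibitem[K1]{K1} Y. Kashima, Renormalization group analysis of multi-band many-electron systems at half-filling, J. Math. Sci. Univ. Tokyo {\bf 23} (2016), 1--288.

\bibitem[K2]{K2} Y. Kashima, The zero-temperature limit of the free energy density in many-electron systems at half-filling, J. Math. Sci. Univ. Tokyo {\bf 24} (2017), 1--158; arXiv:1508.07543.

\bibitem[K3]{K3} Y. Kashima, Superconducting phase in the BCS model with imaginary magnetic field. II. Multi-scale infrared analysis, arXiv:1709.06714.

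\bibitem[Le]{Le} A. Lesniewski, Effective action for the Yukawa$_2$ quantum field theory, Commun. Math. Phys. {\bf 108} (1987), 437--467.

\bibitem[Li]{Li} E. H. Lieb, Flux phase of the half-filled band, Phys. Rev. Lett. {\bf 73} (1994), 2158--2161.

\bibitem[PS]{PS} W. de Siqueira Pedra and M. Salmhofer, Determinant bounds and the Matsubara UV problem of many-fermion systems, Commun. Math. Phys. {\bf 282} (2008), 797--818.

\bibitem[SW]{SW} M. Salmhofer and C. Wieczerkowski, Positivity and convergence in fermionic quantum field theory, J. Stat. Phys. {\bf 99} (2000), 557--586.

\bibitem[S]{S} L. Susskind, Lattice fermions, Phys. Rev. D {\bf 16} (1977), 3031--3039.

\end{thebibliography}

\end{document}
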